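\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\begin{document}
\title{Non-Preemptive Weighted Flow-time with Rejections:\\ A Short Proof and a Tight Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online non-preemptive scheduling on unrelated machines under the total weighted flow-time objective. Lucarelli, Moseley, Thang, Srivastav and Trystram, and also Gupta, Kumar and Li, proved that rejecting an $O(\epsilon)$-fraction of the total weight suffices for a competitive ratio of $O(1/\epsilon^3)$. Both proofs need elaborate rules to choose the rejected jobs, and long arguments to analyze these rules.

We give a short, self-contained proof. Each arrival lowers the weight of the running job and the weight at the end of the queue, and a job is rejected once it has lost more than half of its weight. The algorithm is deterministic, rejects at most an $\epsilon$-fraction of the total weight, and has the better ratio $O(1/\epsilon^2)$. This ratio is optimal for deterministic algorithms, even on one machine.
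\end{abstract}

\section{Introduction}

We consider jobs that are released over time and have to be executed without interruption on unrelated machines. Job $j$ has release time $r_j$, weight $w_j$, and processing time $p_{ij}$ on machine $i$. The cost of a schedule is the weighted flow-time $\sum_j w_j(C_j-r_j)$, where $C_j$ is the time at which $j$ finishes.

No online algorithm has a bounded competitive ratio for this problem~\cite{CKZ}, and faster machines do not remove the obstacle~\cite{LTST}. In the rejection model of Choudhury et al.~\cite{CDGK}, the algorithm may discard a small fraction of the total weight, and it is compared with a schedule that serves every job. Lucarelli et al.~\cite{LMTST} showed that this freedom alone is enough: their algorithm rejects an $O(\epsilon)$-fraction of the weight and is $O(1/\epsilon^3)$-competitive. The purpose of this paper is to give a simple proof of their theorem.

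\subsection{Our Result and Approach}

We prove the theorem in the following stronger form.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$, there is a deterministic online non-preemptive algorithm for weighted flow-time on unrelated machines that rejects at most an $\epsilon$-fraction of the total weight and is $40/\epsilon^2$-competitive.
\end{theorem}

As in~\cite{GKL}, the guarantee holds even if rejected jobs pay for their flow-time up to their rejection, and even if the offline schedule may preempt and migrate. A separate example shows that the dependence on $\epsilon$ cannot be improved.

\begin{theorem}\label{thm:lower}
Let $0<\epsilon\le 1/6$. A deterministic online non-preemptive algorithm that rejects at most an $\epsilon$-fraction of the weight of every instance has competitive ratio $\Omega(1/\epsilon^2)$. This holds on one machine, even if rejected jobs cost nothing and the offline schedule is non-preemptive.
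\end{theorem}

The framework of the upper bound comes from earlier work. Greedy dispatching and its dual-fitting analysis are due to Anand, Garg and Kumar~\cite{AGK}. Rejecting a running job that delays too much weight, and paying for the delay with an extra term in the dispatching rule, comes from~\cite{LTST,Unweighted}. Rejecting low-priority jobs as a substitute for speed comes from~\cite{Unweighted,LMTST}. The remaining task, made explicit in~\cite{GKL}, is to cancel a fixed fraction of the marginal cost of the arrivals while rejecting little weight. It is hard because jobs are indivisible and their weights vary widely.

Our new ingredient is to remove \emph{weight} from jobs while leaving their processing times intact, and to base all decisions on the weights that remain. Let $\eta=\epsilon/4$. For a future time $t$, consider the fractional weight of a queue that would be left at $t$ if nothing else arrived. Inserting a job $j$ raises this quantity by some $f_j(t)\le w_j$. We then take weight $\eta w_j$ from the end of the queue. This weight would have been served last, so up to a boundary term the queue is either empty at $t$ or has grown by only
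\[
f_j(t)-\eta w_j\;\le\;(1-\eta)f_j(t).
\]
The factor $1-\eta$ is exactly the slack that dual fitting needs. Indivisibility causes no trouble: a job that has kept half of its weight is still accounted for within a factor of two, and any other job can be rejected.

This inequality replaces the case analysis of the weight-gap rule, the definitive completion times and the associated invariants of~\cite{LMTST}. It also replaces the bucket tables and the charging arguments of~\cite{GKL}. Our proofs use no outside results.

\subsection{Related Works}

Even with preemption and a single machine, weighted flow-time admits no constant-competitive algorithm, whether deterministic~\cite{BC} or randomized~\cite{Lindermayr}. With preemption and speed $1+\epsilon$, Chadha et al.~\cite{CGKM} and Anand et al.~\cite{AGK} obtained constant ratios on unrelated machines.

Without preemption, Lucarelli et al.~\cite{LTST} obtained a constant ratio by using both speed and rejection. Speed was then eliminated for unit weights, with ratio $O(1/\epsilon^2)$~\cite{Unweighted}, and for general weights, with ratio $O(1/\epsilon^3)$~\cite{LMTST}.

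Gupta, Kumar and Li~\cite{GKL} gave the only other proof of the general result that we know. They sort arriving jobs into two tables of geometric buckets and reject periodically within each bucket. Separate charging arguments then bound the rejected weight and the marginal costs. This gives ratio $O(1/\epsilon^2)$ on one machine, and ratio $O(1/\epsilon^3)$ on unrelated machines through a reduction that invokes~\cite{AGK}. The latter ratio is still the one quoted in~\cite{Lindermayr}.

Outside scheduling, lowering credits and discarding an item when its credit is used up is a familiar device; see for example Young's algorithm for file caching~\cite{Young}.

\section{Definitions and Notations}

\subsection{Problem definition}

An instance consists of finite sets $\mathcal M$ of machines and $\mathcal J$ of jobs. The weight $w_j>0$ and the processing times $p_{ij}>0$ of job $j$ are revealed at time $r_j\ge0$. A machine runs one job at a time. As in~\cite{LMTST,GKL}, a job may be rejected even while it runs, but an interrupted job is never executed again.

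Let $C_j$ be the time at which our algorithm completes or rejects $j$, and let $\ALG=\sum_{j\in\mathcal J}w_j(C_j-r_j)$. Let $\OPT=\sum_j w_jF_j^*$ be the cost of an optimal offline schedule of all jobs, in which $j$ has flow-time $F^*_j$. For Theorem~\ref{thm:main}, this schedule may preempt and migrate jobs, but it never runs a job on two machines at once.

\subsection{Linear Programming Formulation}

Throughout the upper bound, $\eta=\epsilon/4<1/4$. We need only the dual of the usual time-indexed relaxation~\cite{AGK,LTST}. It has variables $\alpha_j$ and $\beta_i(t)\ge0$, and constraints
\begin{equation}\label{eq:dual}
\alpha_j\;\le\;p_{ij}\,\beta_i(t)+w_j(t-r_j)+\frac{w_jp_{ij}}{\eta}
\qquad\text{for all } i,\ j \text{ and } t\ge r_j .
\end{equation}
Every solution of~\eqref{eq:dual} satisfies the weak duality bound
\begin{equation}\label{eq:weak}
\sum_j\alpha_j-\sum_i\int\beta_i(t)\,dt\;\le\;\Bigl(1+\frac1\eta\Bigr)\OPT .
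\end{equation}
To see this, let $x_{ij}(t)\in\{0,1\}$ indicate that the optimal schedule runs $j$ on $i$ at time $t$. Then $\sum_i\int x_{ij}/p_{ij}=1$ and $\sum_i\int x_{ij}\le F_j^*$, and $x_{ij}(t)=1$ implies $0\le t-r_j\le F_j^*$. Multiplying~\eqref{eq:dual} by $x_{ij}(t)/p_{ij}$, integrating and summing over $i$ gives $\alpha_j\le\sum_i\int x_{ij}\beta_i+(1+1/\eta)w_jF_j^*$. Now sum over $j$ and use $\sum_jx_{ij}(t)\le1$.

\subsection{Notations}

The following objects describe the current state of the algorithm, and change as it runs.
\begin{itemize}
\item $v_h$ is the \emph{residual weight} of job $h$. It starts at $w_h$ and never increases.
\item $V_i$ is the \emph{queue} of machine $i$. It holds the jobs dispatched to $i$ that have been neither started nor rejected, in non-increasing order of \emph{density} $v_h/p_{ih}$.
\item The \emph{plan} of machine $i$ is the schedule that finishes the running job, if there is one, and then executes $V_i$ in order without idling.
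\item For $h\in V_i$ and a present or future time $t$, $\theta_h(t)\in[0,1]$ is the fraction of $h$ that the plan leaves unprocessed at $t$. The \emph{profile} of machine $i$ is the function
\[
B_i(t)=\sum_{h\in V_i}v_h\,\theta_h(t).
\]
\end{itemize}
We write $\mathcal J_i$ for the set of all jobs ever dispatched to $i$, and $p_j=p_{ij}$ for $j\in\mathcal J_i$.

\section{The Algorithm}

Every job is dispatched to a machine when it is released. If several events coincide, we handle completions first, then arrivals one at a time, and start jobs last.

\subsection{Scheduling policy}

An idle machine with a non-empty queue removes the first job of its queue and starts it.

\subsection{Rejection policy}

When job $j$ is dispatched to machine $i$, three steps are performed.
\begin{enumerate}
\item \textbf{Charge the running job.} If a job $\kappa$ is running on $i$, subtract $\eta w_j$ from $v_\kappa$. Reject $\kappa$ if now $v_\kappa<w_\kappa/2$.
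\item \textbf{Insert.} Put $j$ into $V_i$ according to its density, with $v_j=w_j$. Ties are broken arbitrarily.
\item \textbf{Charge the end of the queue.} Subtract a total of $\eta w_j$ from the residual weights in $V_i$. Begin with the last job, and move to the preceding job only when the residual weight of the current one has reached zero. Then reject every $h\in V_i$ with $v_h<w_h/2$.
\end{enumerate}
Step~3 is always possible, since the queue contains $j$. It keeps the queue sorted, since a job that is charged and survives is now the last one, and its density has only decreased. After Step~3, every waiting job satisfies $v_h\ge w_h/2$.

\begin{lemma}\label{lem:rejected}
The rejected jobs have total weight at most $\epsilon\sum_jw_j$.
\end{lemma}
\begin{proof}
The charges add up to at most $2\eta\sum_jw_j$, and each rejected job has been charged more than half of its weight. So the rejected weight is at most $4\eta\sum_jw_j$.
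\end{proof}

\subsection{Dispatching policy}

When $j$ arrives, we compute for each machine $i$, from its current queue,
\[
\Delta_{ij}=\sum_{h\in V_i}\min\{w_jp_{ih},\;v_hp_{ij}\}.
\]
The first entry of the minimum is the cost of making $j$ wait for $h$, and the second is the cost of making $h$ wait for $j$. The density order always chooses the smaller one. Job $j$ is dispatched to a machine that minimizes $\Delta_{ij}+w_jp_{ij}/\eta$, and $\Delta_j$ denotes the value of $\Delta_{ij}$ on that machine.

\subsection{Dual variables}

For each job $j\in\mathcal J_i$ we record two functions of time, both zero before $r_j$.
\begin{itemize}
\item $f_j(t)$ is the increase of $B_i(t)$ in Step~2 of the arrival of $j$.
\item Let $z_j$ be the job at which the subtraction in Step~3 stops, and let $c_j$ be the amount taken from it. The \emph{boundary term} $e_j(t)$ equals $c_j$ on the interval in which $z_j$ is planned to run after Step~2, and is zero elsewhere.
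\end{itemize}
We set
\[
\alpha_j=\Delta_j+\frac{w_jp_j}{\eta},
\qquad
\beta_i(t)=\sum_{j\in\mathcal J_i}\bigl((1-\eta)f_j(t)+e_j(t)\bigr).
\]

\section{Analysis}

Lemma~\ref{lem:insert} describes the effect of one insertion. Lemma~\ref{lem:profile}, the heart of the proof, shows that $\beta_i$ dominates the profile. Lemmas~\ref{lem:feasible} and~\ref{lem:objective} then give the feasibility and the value of the dual solution.

Let $q_j$ be the remaining processing time of the job that is running on the machine of $j$ after Step~1 of the arrival of $j$. If there is no such job, let $q_j=0$.

\begin{lemma}\label{lem:insert}
For every job $j$, we have $0\le f_j(t)\le w_j$ for all $t$, and $\int f_j=\Delta_j+w_jq_j+w_jp_j/2$.
\end{lemma}
\begin{proof}
The insertion does not affect the jobs ahead of $j$, and it delays each job behind $j$ by $p_j$. Hence $f_j\ge0$.

Fix $t\ge r_j$, and suppose that the new plan gives $j$ exactly $y$ units of processing by time $t$. Then the jobs behind $j$ together lose at most $y$ units of processing by time $t$, and their densities are at most $w_j/p_j$. Thus
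\[
f_j(t)\le\frac{w_j}{p_j}(p_j-y)+\frac{w_j}{p_j}\,y=w_j .
\]

For the integral, a job $h$ planned to start at time $S_h$ has $\int_{r_j}^\infty\theta_h=S_h-r_j+p_h/2$. Therefore
\[
\int f_j=w_j\Bigl(q_j+\sum_{h\text{ ahead of }j}p_h+\frac{p_j}{2}\Bigr)+p_j\sum_{h\text{ behind }j}v_h .
\]
By the density order, the terms involving $h$ add up to $\Delta_j$.
\end{proof}

\begin{lemma}\label{lem:profile}
At any moment outside Steps 1--3, we have $B_i(t)\le\beta_i(t)$ for every machine $i$ and every present or future time $t$.
\end{lemma}
\begin{proof}
Fix $i$ and $t$, and follow the value of $B_i(t)$ as the algorithm runs up to time $t$. It is initially zero. While the machine follows its plan, the only change is that a term is dropped whenever a job starts. A rejection cannot increase the value either, since the remaining jobs are planned no later than before. In particular, Step~1 does not increase it. As all terms of $\beta_i(t)$ are non-negative, it suffices to show the following for each $j\in\mathcal J_i$: Step~2 and the subtraction in Step~3 together raise $B_i(t)$ by at most $(1-\eta)f_j(t)+e_j(t)$.

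Consider the plan after Step~2, which the subtraction does not alter. If this plan completes $z_j$ by time $t$, then the new value of $B_i(t)$ is zero, because all jobs behind $z_j$ now have residual weight zero. Otherwise all jobs $h$ behind $z_j$ have $\theta_h(t)=1$. They lose weight $\eta w_j-c_j$ in total, and $z_j$ loses $c_j$. So the net change of $B_i(t)$ is
\[
f_j(t)-\eta w_j+c_j\bigl(1-\theta_{z_j}(t)\bigr)\;\le\;(1-\eta)f_j(t)+e_j(t).
\]
Here we used that $f_j(t)\le w_j$, and that $\theta_{z_j}(t)=1$ until $z_j$ starts.
\end{proof}

\begin{lemma}\label{lem:feasible}
The variables $\alpha_j$ and $\beta_i(t)$ satisfy~\eqref{eq:dual}.
\end{lemma}
\begin{proof}
Fix $j$, any machine $i$ and $t\ge r_j$, and consider the state just before $j$ is dispatched. The minimum of two numbers is at most any convex combination of them, so
\[
\Delta_{ij}\le w_j\sum_{h\in V_i}\bigl(1-\theta_h(t)\bigr)p_{ih}+p_{ij}\sum_{h\in V_i}\theta_h(t)\,v_h .
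\]
The first sum is work that the plan performs during $[r_j,t]$, so it is at most $t-r_j$. The second sum is $B_i(t)$, which is at most $\beta_i(t)$ by Lemma~\ref{lem:profile}. Finally, $\alpha_j\le\Delta_{ij}+w_jp_{ij}/\eta$ by the dispatching policy.
\end{proof}

\begin{lemma}\label{lem:objective}
We have $\sum_i\int\beta_i\le(1-\eta)\sum_j\alpha_j$.
\end{lemma}
\begin{proof}
Let $P=\sum_jw_jp_j$, so that $\sum_j\alpha_j=\sum_j\Delta_j+P/\eta$.

If $q_j>0$, then some running job $\kappa$ with $p_\kappa\ge q_j$ survived the charge $\eta w_j$. The charges that $\kappa$ survives add up to at most $w_\kappa/2$. Hence $\sum_jw_jq_j\le P/(2\eta)$.

A job $z$ loses at most $w_z$ over all executions of Step~3. Hence $\sum_j\int e_j=\sum_jc_jp_{z_j}\le P\le(1-\eta)\cdot 3P/2$.

Together with Lemma~\ref{lem:insert} and $\eta<1/4$, these bounds give
\[
\sum_i\int\beta_i\le(1-\eta)\Bigl(\sum_j\Delta_j+\frac{P}{2\eta}+\frac P2+\frac{3P}2\Bigr)
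\le(1-\eta)\Bigl(\sum_j\Delta_j+\frac P\eta\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Lemma~\ref{lem:rejected} bounds the rejected weight. By Lemma~\ref{lem:feasible} we may apply~\eqref{eq:weak}, and with Lemma~\ref{lem:objective} it gives $\eta\sum_j\alpha_j\le(1+1/\eta)\OPT$.

A job $h$ that is waiting at time $t$ has $\theta_h(t)=1$ and $v_h\ge w_h/2$ at that moment. By Lemma~\ref{lem:profile}, the jobs waiting on machine $i$ at time $t$ thus have total original weight at most $2\beta_i(t)$. Apart from waiting, each job $j$ runs for at most $p_j$ time units, and $w_jp_j\le\eta\alpha_j$. Using Lemma~\ref{lem:objective} again,
\[
\ALG\le2\sum_i\int\beta_i+\sum_jw_jp_j\le2\sum_j\alpha_j\le\frac{2(1+\eta)}{\eta^2}\,\OPT\le\frac{40}{\epsilon^2}\,\OPT.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The example combines two standard devices. Short jobs are released once a long job has started (see, e.g.,~\cite{Unweighted}), and a stream of jobs keeps the resulting backlog alive (see, e.g.,~\cite{BC}).

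\begin{proof}
Let $k=\lfloor1/(6\epsilon)\rfloor\ge1$. At time $0$, release a job $a$ of weight $1$ and length $2$. If nothing else arrives, the algorithm cannot reject $a$, so it starts $a$ at some time $s$. At time $s+1$, release a job $b$ of weight $k$ and length $1$. Since $\epsilon(1+k)<1$, on this two-job instance the algorithm completes $a$ and starts $b$ at some time $u\ge s+2$. Finally, for $\ell=1,\dots,k^3$, release a \emph{short} job of weight $1$ and length $1/k^2$ at time $u+\ell/k^2$.

The jobs released by time $u+1$ weigh at most $3k^2$. The instance might end there, and $3\epsilon k^2<k$, so the algorithm must run $b$ until time $u+1$. The whole instance weighs at most $3k^3$, so at most $k^2/2$ short jobs are rejected, and at least $k^3/2$ are completed. Among the completed short jobs, the $\ell$-th release time is at most $u+1/2+\ell/k^2$, while the $\ell$-th completion time is at least $u+1+\ell/k^2$. Their total flow-time is therefore at least $k^3/4$.

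Offline, run $b$ and every short job upon release, at total cost $2k$. These jobs occupy two intervals of total length $k+1$. Run $a$ in the earliest idle interval of length $2$. At most two shorter gaps are skipped, so $a$ finishes by time $k+7$. Thus $\OPT\le3k+7\le10k$, and the competitive ratio is at least $k^2/40=\Omega(1/\epsilon^2)$.
\end{proof}

\end{document}
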